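\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\is}{\operatorname{is}}
\newcommand{\ds}{\operatorname{ds}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\tr}{{\mathsf T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[On the $k$-positivity of Kazhdan--Lusztig immanants]{On the $k$-positivity of Kazhdan--Lusztig immanants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a real square matrix of order $n$, and let $\Imm_v(A)$ be its Kazhdan--Lusztig immanant indexed by $v\in\Sym_n$. Pylyavskyy conjectured that $\Imm_v(A)>0$ whenever the minors of $A$ of order at most $k$ are positive and $v$ has no increasing subsequence of length $k+1$. This paper disproves the conjecture for every $k\geq2$ and every $n\geq3k$. The counterexamples with $n=3k$ avoid $4321$, and this is best possible: we prove the conjecture for all $321$-avoiding permutations, that is, for all Temperley--Lieb immanants. We also prove it for all permutations avoiding $1324$ and $2143$, and for $k=n-1$.
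\end{abstract}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{15A15; 15B48; 05E10; 20C08}

\keywords{Kazhdan--Lusztig immanants; Temperley--Lieb immanants; $k$-positive matrices; Schur complements}

\maketitle

\tableofcontents

\allowdisplaybreaks

\section{Introduction}\label{sec:intro}

\subsection{Kazhdan--Lusztig immanants and \texorpdfstring{$k$}{k}-positivity}

Write $\ell$ for the length function on the symmetric group $\Sym_n$, $\leq$ for the Bruhat order, $e$ for the identity, $w_0$ for the longest element, and $P_{x,y}(q)$ for the Kazhdan--Lusztig polynomials \cite{kl1}. Rhoades and Skandera \cite{rs2} attached to each $v\in\Sym_n$ the \emph{Kazhdan--Lusztig immanant}
\begin{equation}\label{eq:def}
 \Imm_v(A)=\sum_{u\geq v}(-1)^{\ell(u)-\ell(v)}P_{w_0u,w_0v}(1)\prod_{i=1}^n a_{iu(i)}
\end{equation}
of a matrix $A=(a_{ij})_{i,j=1}^n$. Thus $\Imm_e$ is the determinant and $\Imm_{w_0}$ is the product of the antidiagonal entries. Once rows and columns may be repeated, these polynomials give the whole dual canonical basis of the coordinate ring of matrices \cite{ska}. Those indexed by $321$-avoiding permutations are the \emph{Temperley--Lieb immanants} \cite{rs1,rs2}.

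A real matrix is \emph{$k$-positive} if its minors of order at most $k$ are positive, and \emph{$k$-nonnegative} if they are nonnegative. It is \emph{totally positive}, or \emph{totally nonnegative}, if this holds for every $k$. Building on work of Stembridge \cite{ste0} and Haiman \cite{hai}, Rhoades and Skandera \cite{rs2} showed that every $\Imm_v$ is nonnegative on totally nonnegative matrices. As in \cite{cs1}, we call $\Imm_v$ \emph{$k$-positive} if it is positive on every $k$-positive matrix.

We denote by $\is(v)$ and $\ds(v)$ the largest lengths of an increasing and of a decreasing subsequence of $v(1),\ldots,v(n)$. So $v$ avoids the pattern $12\cdots(k+1)$ exactly when $\is(v)\leq k$, and it avoids $321$ exactly when $\ds(v)\leq2$.

\subsection{Pylyavskyy's conjecture and previous progress}

Stembridge \cite[Question~2.9]{ste1} asked how many orders of minors are needed to determine the sign of a monomial immanant. For Kazhdan--Lusztig immanants, Pylyavskyy proposed the following answer, which was published by Chepuri and Sherman-Bennett.

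\begin{conjecture}\cite[Conjecture~1.3]{cs1}\label{conj}
Let $0<k<n$ and $v\in\Sym_n$. If $\is(v)\leq k$, then $\Imm_v$ is $k$-positive.
\end{conjecture}

The case $k=1$ concerns only $v=w_0$ and is immediate. To describe what was known for $k\geq2$, put
\[
 \Gamma(v)=\{(i,j): v(p)\leq j\text{ for some }p\leq i,\text{ and }v(q)\geq j\text{ for some }q\geq i\}.
\]
This is the union of the graphs of the permutations $u\geq v$ \cite[Lemma~3.4]{cs1}, so $\Imm_v(A)$ depends only on the entries of $A$ in $\Gamma(v)$. Chepuri and Sherman-Bennett \cite[Theorem~4.2]{cs1} proved that $\Imm_v$ is $k$-positive under two simultaneous hypotheses: $v$ avoids $1324$ and $2143$, and $\Gamma(v)$ contains no square of side $k+1$. They extended this to matrices with repeated rows and columns in \cite{cs2}. Their second hypothesis is much stronger than $\is(v)\leq k$. For example, $v=(1,n,n-1,\ldots,2)$ has $\is(v)=2$, while $\Gamma(v)$ contains a square of side $\lfloor n/2\rfloor+1$. We know of no later progress on Conjecture~\ref{conj}.

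On the side of monomial immanants, Dong, Wu and Gao \cite{dwg} recently answered Stembridge's question for hook partitions. They eliminate an endpoint of the index set by a Schur complement, which lowers the order of nonnegativity by one, and obtain a recurrence with nonnegative coefficients in which a marked vertex is transferred. Their paper does not treat Kazhdan--Lusztig immanants, but its method is the starting point of ours.

\subsection{Main results and contributions}

Our first theorem settles Conjecture~\ref{conj} in the negative for every $k\geq2$.

\begin{theorem}\label{thm:false}
Let $k\geq2$ and $n\geq3k$. There are a permutation $v\in\Sym_n$ with $\is(v)=k$ and a $k$-positive matrix $A$ such that
\[
 \Imm_v(A)<0.
\]
For $n=3k$, one can choose $v$ with $\ds(v)=3$.
\end{theorem}

For $k=2$ and $n=6$ the permutation is $426153$, and the verification reduces to two terms of \eqref{eq:def}. The second theorem shows how much of the conjecture is nevertheless true.

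\begin{theorem}\label{thm:true}
Let $k\geq1$, and let $v\in\Sym_n$ satisfy $\is(v)\leq k$. Then $\Imm_v$ is $k$-positive in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $v$ avoids $321$;
\item $k=n-1$;
\item $v$ avoids $1324$ and $2143$;
\item $\Gamma(v)$ contains no square of side $k+1$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:false} and~\ref{thm:true}(a) give a sharp threshold. For each fixed $k\geq2$, Conjecture~\ref{conj} holds for all permutations with $\ds(v)\leq d$ if and only if $d\leq2$. Parts (c) and (d) show that either one of the two hypotheses in \cite{cs1} suffices by itself. For instance, the immanant of $(1,n,n-1,\ldots,2)$ is $2$-positive for every $n$.

We do not decide whether the conjecture holds for all $v$ when $k+2\leq n<3k$, or whether $\is(v)\leq k$ implies $r$-positivity for some larger $r$ depending only on $k$.

\subsection{Basic ideas of the proof}

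As in \cite{dwg}, we eliminate an endpoint. After scaling, a $k$-positive matrix has the form $L(1\oplus X)L^\tr$, where $L$ is the lower triangular matrix of ones and $X$ records the second differences of the Schur complement at the first index. This is a step of Neville elimination \cite{gp,whi} applied on both sides. Lemma~\ref{lem:endpoint} shows that $X$ is $(k-1)$-positive, and that every $(k-1)$-positive matrix arises in this way up to a scalar. On the side of permutations, removing a decreasing block from the upper left corner lowers $\is(v)$ by one. The two parameters in Conjecture~\ref{conj} therefore move together, and we use this in both directions.

Going upward, we start from an explicit $6\times6$ matrix. Realizing a counterexample as a Schur complement, and repeating the pivot row and column three times, gives a counterexample for the next value of $k$.

Going downward, we must pass from $1\oplus X$ to $L(1\oplus X)L^\tr$. The recurrence \eqref{eq:rec} does this one row at a time, moving a marked row toward the endpoint. Its coefficients are nonnegative in the Kazhdan--Lusztig basis, but it may bring in permutations with longer increasing subsequences. Lemma~\ref{lem:transfer} shows that this never happens for Temperley--Lieb immanants. For permutations avoiding $1324$ and $2143$ we instead eliminate within at most $k$ rows, and then no order of positivity is lost.

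\medskip
\noindent{\bf Outline of the paper.}
All proofs are in Section~\ref{sec:proofs}. Lemmas~\ref{lem:kl}--\ref{lem:endpoint} collect the facts about the Kazhdan--Lusztig basis and Schur complements. Lemmas~\ref{lem:six} and~\ref{lem:lift} construct the counterexamples, Lemmas~\ref{lem:rec}--\ref{lem:sweep} develop the recurrence, and Lemma~\ref{lem:corner} treats partial elimination. The two theorems are deduced at the end.

\section{Endpoint elimination and a recurrence for marked rows}\label{sec:proofs}

We handle all Kazhdan--Lusztig immanants of a matrix at once, as the coordinates of one element of the group algebra.

\subsection{Basic notation and the Kazhdan--Lusztig basis}

Put $[i,j]=\{i,\ldots,j\}$ and $s_i=(i,i+1)$. Permutations are multiplied as functions.

\begin{enumerate}
\item \textbf{Direct sums.}
For $x\in\Sym_m$ and $y\in\Sym_l$, the permutation $x\oplus y\in\Sym_{m+l}$ has the values $x(1),\ldots,x(m),m+y(1),\ldots,m+y(l)$. We extend $\oplus$ bilinearly to group algebras, and use the same symbol for block diagonal matrices. The longest element of $\Sym_m$ is $\omega_m$, and $E_m$ is the $m\times m$ matrix of ones.

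\item \textbf{The element $\theta(A)$.}
Set $\wt_A(u)=\prod_i a_{iu(i)}$ and
\[
 \theta(A)=\sum_{u\in\Sym_n}\wt_A(u)\,u\in\mathbb{R}[\Sym_n].
\]
If $A$ has rows $r_1,\ldots,r_n$, we also write $\theta(r_1,\ldots,r_n)$. This is linear in each row, and
\begin{equation}\label{eq:perm}
 \theta(r_1,\ldots,r_n)\,\pi=\theta(r_{\pi(1)},\ldots,r_{\pi(n)})\qquad(\pi\in\Sym_n).
\end{equation}

\item \textbf{The basis $C_v$.}
The elements $C_v=\sum_{u\leq v}P_{u,v}(1)\,u$ form a basis of $\mathbb{R}[\Sym_n]$. We say that $C_v$ \emph{occurs} in an element if its coefficient there is nonzero.
\end{enumerate}

The first lemma lists the known properties that we use. Part (a) is the inversion formula \cite[Theorem~3.1]{kl1}; see also \cite{rs2}. Parts (b)--(d) follow from the standard properties of the Kazhdan--Lusztig basis in \cite{bb,kl1,lus}. Part (e) is the description of the two-sided cell order by dominance of Robinson--Schensted shapes \cite[Section~5]{gec}, combined with Schensted's theorem. For the pattern criterion in (f), see \cite{kl2,ls}.

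\begin{lemma}\label{lem:kl}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $\theta(A)=\sum_{v}\Imm_v(A)\,C_v$.
\item Every product $C_xC_y$ is a nonnegative linear combination of the $C_z$. The $C_z$ with $z(i)>z(i+1)$ form a basis of the space $\{\Theta:\Theta s_i=\Theta\}$.
\item $C_{x\oplus y}=C_x\oplus C_y$ and $C_{\omega_m}=\sum_{u\in\Sym_m}u$. In particular, $C_{s_i}=1+s_i$.
\item $\Imm_v(A)=\Imm_{v^{-1}}(A^\tr)=\Imm_{w_0v^{-1}w_0}(A^\ast)$, where $A^\ast$ is the reflection of $A$ in its antidiagonal.
\item If $C_z$ occurs in $\Theta C_v\Theta'$ for some $\Theta,\Theta'\in\mathbb{R}[\Sym_n]$, then $\is(z)\leq\is(v)$ and $\ds(z)\geq\ds(v)$.
\item Let $u\geq v$. Then $P_{w_0u,w_0v}=1$ if $\ell(u)-\ell(v)\leq1$, and also if $v$ avoids $1324$ and $2143$.
\end{enumerate}
\end{lemma}

These properties determine how an immanant behaves when rows coincide. By Lemma~\ref{lem:kl}(d), the first two statements below also hold for columns, with $v^{-1}$ in place of $v$.

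\begin{lemma}\label{lem:rows}
Let $v\in\Sym_n$.
\begin{enumerate}[label=(\alph*)]
\item If $v(i)<v(i+1)$, then $\Imm_v$ is unchanged when a multiple of one of the rows $i,i+1$ is added to the other.
\item If $A$ has $m$ equal rows and $\ds(v)<m$, then $\Imm_v(A)=0$.
\item For a square matrix $Y$ of order $n-m$,
\begin{equation}\label{eq:block}
 \theta(E_m\oplus Y)=\sum_{u\in\Sym_{n-m}}\Imm_u(Y)\,C_{\omega_m\oplus u}.
\end{equation}
When $m=n$, the right side is read as $C_{\omega_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If rows $i$ and $i+1$ of $A$ are equal, then $\theta(A)s_i=\theta(A)$, so $\Imm_v(A)=0$ by Lemma~\ref{lem:kl}(a),(b). The claim follows from linearity in each row.

(b) By \eqref{eq:perm}, there is $\pi$ such that $\theta(A)\pi$ is fixed under right multiplication by the permutations of $[1,m]$. Hence
\[
 m!\,\theta(A)=\theta(A)\,\pi\,C_{\omega_m\oplus e}\,\pi^{-1}.
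\]
By Lemma~\ref{lem:kl}(e), every $C_z$ occurring here has $\ds(z)\geq m$.

(c) We have $\theta(E_m\oplus Y)=C_{\omega_m}\oplus\theta(Y)$. Apply Lemma~\ref{lem:kl}(a),(c).
\end{proof}

\subsection{Endpoint Schur complements}

We turn to the matrices.

\begin{enumerate}
\item \textbf{Submatrices and solid minors.}
For weakly increasing sequences $I,J$, the matrix $A(I\mid J)$ has the rows and columns of $A$ listed in $I$ and $J$, with repetitions. If $A$ is $k$-nonnegative, so is $A(I\mid J)$. A minor is \emph{solid} if its rows are consecutive and its columns are consecutive.

\item \textbf{The matrix $A_X$.}
Let $L_n$ be the $n\times n$ matrix with ones on and below the diagonal and zeros above it. For $X=(x_{pq})_{p,q\in[2,n]}$, set
\[
 A_X=L_n(1\oplus X)L_n^\tr,\qquad\text{with entries}\qquad a_{ij}=1+\sum_{p=2}^i\sum_{q=2}^jx_{pq}.
\]
Every $n\times n$ matrix whose first row and column consist of ones equals $A_X$ for exactly one $X$, namely $x_{ij}=a_{ij}-a_{i-1,j}-a_{i,j-1}+a_{i-1,j-1}$. Its Schur complement at the endpoint $1$ is
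\begin{equation}\label{eq:schur}
 (a_{ij}-1)_{i,j\in[2,n]}=L_{n-1}XL_{n-1}^\tr.
\end{equation}
\end{enumerate}

The next lemma lets us test only solid minors, and move freely between strict and weak inequalities. Part (a) is Fekete's criterion \cite[Section~3.1]{fj}. Part (b) goes back to Whitney \cite{whi}, and we recall the usual argument.

\begin{lemma}\label{lem:dense}
Let $k\geq1$.
\begin{enumerate}[label=(\alph*)]
\item A matrix whose solid minors of order at most $k$ are positive is $k$-positive.
\item Every $k$-nonnegative $n\times n$ matrix is a limit of $k$-positive matrices.
\item If $\Imm_v\geq0$ on all $k$-positive matrices, then $\Imm_v$ is $k$-positive, and $\Imm_v\geq0$ on all $k$-nonnegative matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
(b) We may assume $k\leq n$. For $0<q<1$, the matrix $G=(q^{(i-j)^2})$ is totally positive, and it tends to the identity as $q\to0$. Let $A$ be $k$-nonnegative of rank $\rho$. By the Cauchy--Binet formula, all minors of $GAG$ of order at most $\min(k,\rho)$ are positive. This settles the case $\rho\geq k$. If $\rho<k$, then $GAG$ is totally nonnegative, and adding a small positive number to its $(1,1)$ entry gives a totally nonnegative matrix of rank $\rho+1$. Repeat until the rank reaches $k$.

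(c) The last assertion follows from (b). Suppose that $\Imm_v(A)=0$ with $A$ $k$-positive, and choose an open box of $k$-positive matrices around $A$. The polynomial $\Imm_v$ is affine in each entry. An affine function that is nonnegative on an open interval and has a zero there vanishes identically. Varying the entries one at a time shows that $\Imm_v$ vanishes on the box. This is impossible, since $\wt_A(v)$ has coefficient $1$ in \eqref{eq:def}.
\end{proof}

An endpoint Schur complement loses one order of positivity \cite[Section~2.2]{dwg}. We need the same bound for the matrix $X$ in \eqref{eq:schur}, together with a converse.

\begin{lemma}\label{lem:endpoint}
Let $k,n\geq2$.
\begin{enumerate}[label=(\alph*)]
\item If $A_X$ is $k$-positive, then $X$ is $(k-1)$-positive.
\item If $X$ is $(k-1)$-positive, then $A_{\varepsilon X}$ is $k$-positive for all sufficiently small $\varepsilon>0$.
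\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0\leq t\leq k-1$ and $1\leq i,j\leq n-t$, and put
\[
 B=A_X([i,i+t]\mid[j,j+t]),\qquad X'=X([i+1,i+t]\mid[j+1,j+t]).
\]
Replace each row of $B$ after the first by its difference with the preceding row, and then do the same with the columns. This preserves the determinant and gives
\begin{equation}\label{eq:diff}
 \det B=\det\begin{pmatrix}a_{ij}&\beta\\ \gamma&X'\end{pmatrix},
\end{equation}
where the entries of $\beta$ and $\gamma$ are sums of entries of $X$.

(a) Let $t\geq1$. Border $B$ by a first row and a first column of ones, and call the resulting matrix $M$. The same operations give
\[
 \det M=\det\begin{pmatrix}1&1&0\\1&a_{ij}&\beta\\0&\gamma&X'\end{pmatrix}=\det B-\det X'.
\]
By Lemma~\ref{lem:dense}(a), it suffices to show $\det M<\det B$. Note that $\det B>0$. If $i=1$ or $j=1$, then $M$ has two equal rows or columns, so $\det M=0$.

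Otherwise $M$ is a submatrix of $A_X$ of order $t+2\leq k+1$, and all its proper minors are positive. Let $d_m$ and $d'_m$ be its principal minors on $[1,m]$ and $[2,m]$, with $d'_1=1$. For $2\leq m\leq t+2$, the Desnanot--Jacobi identity gives
\[
 d_{m-1}d'_m-d_md'_{m-1}=\det M([1,m-1]\mid[2,m])\,\det M([2,m]\mid[1,m-1])>0.
\]
Hence $d_m/d'_m$ is strictly decreasing in $m$, and $\det M/\det B=d_{t+2}/d'_{t+2}<d_1/d'_1=1$.

(b) Apply \eqref{eq:diff} to $\varepsilon X$ and take a factor $\varepsilon$ out of each of the last $t$ rows. The solid minor in question becomes $\varepsilon^t(\det X'+O(\varepsilon))$, where $\det X'=1$ if $t=0$. It is positive for small $\varepsilon>0$, and Lemma~\ref{lem:dense}(a) applies.
\end{proof}

\subsection{A negative immanant and its lifts}

The basic counterexample is indexed by $426153$. This permutation is also one of the patterns in Sj\"ostrand's criterion for an upper Bruhat interval to be the set of rook placements on a skew board \cite{sjo}.

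\begin{lemma}\label{lem:six}
For $0\leq x\leq1$, the matrix
\[
 A=\begin{pmatrix}
 1&1&1&1&x&0\\
 1&1&1&1&x&x\\
 1&1&1&1&1&1\\
 1&1&1&1&1&1\\
 x&x&1&1&1&1\\
 0&x&1&1&1&1
 \end{pmatrix}
\]
is $2$-nonnegative, and $\Imm_{426153}(A)=(1-x)^2(1-2x)$.
\end{lemma}

\begin{proof}
Take a matrix of ones, and replace a rectangular block in its upper right or lower left corner by a constant $c\in[0,1]$. Every minor of order two of the result is $0$ or $1-c$, so the result is $2$-nonnegative. The matrix $A$ is the entrywise product of four such matrices: two with a $2\times2$ block and $c=x$, and two with a $1\times1$ block and $c=0$. Entrywise products preserve the inequalities $a_{ij}a_{i'j'}\geq a_{ij'}a_{i'j}\geq0$ for $i<i'$ and $j<j'$. Hence $A$ is $2$-nonnegative.

Let $v=426153$. Then $v=v^{-1}$, $v(2)<v(3)$ and $v(4)<v(5)$. Subtract $x$ times row $3$ from row $2$ and $x$ times row $4$ from row $5$, and then do the same with the columns. By Lemma~\ref{lem:rows}(a), this does not change $\Imm_v$. With $y=1-x$, the new matrix is
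\[
 A'=\begin{pmatrix}
 1&y&1&1&0&0\\
 y&y^2&y&y&-xy&0\\
 1&y&1&1&y&1\\
 1&y&1&1&y&1\\
 0&-xy&y&y&y^2&y\\
 0&0&1&1&y&1
 \end{pmatrix}.
\]
Every $u\geq v$ satisfies
\[
 u(1)\geq4,\qquad u(6)\leq3,\qquad u^{-1}(1)\geq4,\qquad u^{-1}(6)\leq3.
\]
If $\wt_{A'}(u)\neq0$, the zeros of $A'$ force equality in all four places. Two permutations remain. One is $v$, of length $8$ and weight $y^4$. The other is $456123$, which differs from $v$ by a transposition and has length $9$ and weight $x^2y^2$. By Lemma~\ref{lem:kl}(f),
\[
 \Imm_v(A)=y^4-x^2y^2=(1-x)^2(1-2x).\qedhere
\]
\end{proof}

We now run the endpoint elimination backward, to raise the order of positivity of a counterexample.

\begin{lemma}\label{lem:lift}
Let $k\geq2$, and let $u\in\Sym_n$ satisfy $\ds(u)\leq3$. If $\Imm_u$ takes a negative value on a $(k-1)$-positive matrix, then $\Imm_{321\oplus u}$ takes a negative value on a $k$-positive matrix.
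\end{lemma}

\begin{proof}
Let $Y$ be $(k-1)$-positive with $\Imm_u(Y)<0$. For $\tau>0$, put
\[
 D=\operatorname{diag}(\tau,\tau^2,\ldots,\tau^n),\qquad N=D^{-1}L_nD,\qquad X=DYD,\qquad S=L_nXL_n^\tr.
\]
Then $X$ is $(k-1)$-positive and $S=D(NYN^\tr)D$, so $\Imm_u(S)=(\det D)^2\Imm_u(NYN^\tr)$. As $\tau\to\infty$, the matrix $N$ tends to the identity. Fix $\tau$ so large that $\Imm_u(S)<0$.

Index the rows and columns of $X$ by $[2,n+1]$. By Lemma~\ref{lem:endpoint}(b), the matrix $A_{\varepsilon X}$ of order $n+1$ is $k$-positive for some $\varepsilon>0$. By \eqref{eq:schur}, its Schur complement at the endpoint $1$ is $\varepsilon S$. Let $I=(1,1,1,2,3,\ldots,n+1)$ and $A=A_{\varepsilon X}(I\mid I)$. This is a $k$-nonnegative matrix of order $n+3$.

Put $v=321\oplus u$, so that $\ds(v)=\ds(v^{-1})=3$. By Lemma~\ref{lem:rows}(b), $\Imm_v$ vanishes on matrices with four equal rows or four equal columns. The first three rows of $A$ are equal, so subtracting the first row from each of the rows $4,\ldots,n+3$ does not change $\Imm_v$. The first three columns are still equal afterwards, and we may likewise subtract the first column from each of the columns $4,\ldots,n+3$. The result is $E_3\oplus\varepsilon S$. By \eqref{eq:block},
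\[
 \Imm_v(A)=\Imm_u(\varepsilon S)=\varepsilon^n\Imm_u(S)<0.
\]
By Lemma~\ref{lem:dense}(b), $\Imm_v$ is also negative on a $k$-positive matrix near $A$.
\end{proof}

\subsection{Marked rows and their transfer}

For the positive results we must control the effect of multiplying a matrix by $L_n$.

\begin{enumerate}
\item \textbf{Two cones.}
Let $\cV_{n,k}=\{v\in\Sym_n:\is(v)\leq k,\ \ds(v)\leq2\}$. For $\cV=\cV_{n,k}$ or $\cV=\Sym_n\setminus\{e\}$, let $\cK(\cV)$ be the convex cone of elements of $\mathbb{R}[\Sym_n]$ in which every $C_v$ with $v\in\cV$ has a nonnegative coefficient. The other coefficients are unrestricted. Thus $\theta(A)\in\cK(\cV)$ means that $\Imm_v(A)\geq0$ for all $v\in\cV$. Both sets $\cV$ are closed under inversion, so this condition is unchanged when $A$ is transposed.

\item \textbf{Partial sums of rows.}
Let $Y$ be an $n\times n$ matrix with rows $y_1,\ldots,y_n$. The rows of $L_nY$ are $r_p=y_1+\cdots+y_p$. In a list of rows, $r^{(m)}$ stands for $m$ consecutive copies of $r$.

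\item \textbf{Marked rows.}
For $p,m\geq1$ with $p+m-1\leq n$, define
\[
 \Theta_{p,m}(\mathbf y)=\theta\bigl(r_1,\ldots,r_{p-1},r_p^{(m)},\mathbf y\bigr),
\]
where $\mathbf y=(y_{j_1},\ldots,y_{j_l})$, $l=n-p-m+1$ and $p<j_1\leq\cdots\leq j_l\leq n$. We call $r_p$ the \emph{marked row} and $m$ its multiplicity.
\end{enumerate}

Expanding the marked row moves the mark one step toward the endpoint.

\begin{lemma}\label{lem:rec}
Let $p\geq2$, and let $\Sigma$ be the sum of all permutations of $[p,p+m-1]$. Then
\begin{equation}\label{eq:rec}
 \Theta_{p,m}(\mathbf y)=\sum_{a=0}^m\frac{1}{a!\,(m-a)!}\,\Theta_{p-1,a+1}\bigl(y_p^{(m-a)},\mathbf y\bigr)\,\Sigma.
\end{equation}
The terms with $a=0$ and $a=m$ equal $\Theta_{p-1,1}(y_p^{(m)},\mathbf y)$ and $\Theta_{p-1,m+1}(\mathbf y)$.
\end{lemma}

\begin{proof}
Substitute $r_p=r_{p-1}+y_p$ in the positions $p,\ldots,p+m-1$ and expand. We obtain one term for each arrangement of $a$ copies of $r_{p-1}$ and $m-a$ copies of $y_p$ in these positions. By \eqref{eq:perm}, right multiplication of $\Theta_{p-1,a+1}(y_p^{(m-a)},\mathbf y)$ by $\Sigma$ produces each arrangement $a!\,(m-a)!$ times. For $a=0$ and $a=m$ there is only one arrangement.
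\end{proof}

Multiplication by $\Sigma$ could carry an unrestricted coefficient into a restricted one. The next lemma excludes this for a doubled row. It rests on the Temperley--Lieb relation, which holds modulo the elements $C_z$ with $\ds(z)\geq3$.

\begin{lemma}\label{lem:transfer}
Let $1\leq i\leq n-2$. If $\Theta\in\cK(\cV_{n,k})$ and $\Theta s_i=\Theta$, then $\Theta(1+s_{i+1})\in\cK(\cV_{n,k})$.
\end{lemma}

\begin{proof}
Write $s=s_i$ and $t=s_{i+1}$. By Lemma~\ref{lem:kl}(b), $\Theta$ is a combination of elements $C_z$ with $C_zs=C_z$, and every $C_zC_t$ has nonnegative coefficients. It therefore suffices to prove the following claim: if $C_zs=C_z$ and some $C_v$ with $v\in\cV_{n,k}$ occurs in $C_zC_t$, then $z\in\cV_{n,k}$.

Let $\cN$ be the span of the $C_x$ with $\ds(x)\geq3$. It is a two-sided ideal by Lemma~\ref{lem:kl}(e). Direct multiplication gives
\[
 C_sC_tC_s-C_s=C_tC_sC_t-C_t=C_{sts}\in\cN.
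\]
We have $C_z=\frac12C_zC_s$. Since $C_v$ occurs in $C_zC_t$, which is fixed by $t$, Lemma~\ref{lem:kl}(b) also gives $C_v=\frac12C_vC_t$. Consequently
\begin{equation}\label{eq:tl}
 C_zC_tC_s\equiv C_z,\qquad C_vC_sC_t\equiv C_v\pmod{\cN}.
\end{equation}
As $C_v\notin\cN$, the second congruence shows that $C_vC_s\notin\cN$. So some $C_x$ with $\ds(x)\leq2$ occurs in $C_vC_s$, and $\is(x)\leq\is(v)\leq k$ by Lemma~\ref{lem:kl}(e). The structure constants are nonnegative, so $C_x$ also occurs in $(C_zC_t)C_s$. The first congruence in \eqref{eq:tl} now forces $x=z$. Hence $z\in\cV_{n,k}$.
\end{proof}

The last two lemmas allow the mark to travel all the way from the last row to the first.

\begin{lemma}\label{lem:sweep}
Let $\cV=\cV_{n,k}$ or $\cV=\Sym_n\setminus\{e\}$. Suppose that $\theta(y_{i_1},\ldots,y_{i_n})\in\cK(\cV)$ whenever $1=i_1\leq i_2\leq\cdots\leq i_n\leq n$. Then $\theta(L_nY)\in\cK(\cV)$.
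\end{lemma}

\begin{proof}
We show by induction on $p$ that every $\Theta_{p,m}(\mathbf y)$ lies in $\cK(\cV)$. The case $p=n$, $m=1$ is the conclusion. The case $p=1$ is the hypothesis, because $r_1=y_1$.

Let $p\geq2$. By induction, every $\Theta_a=\Theta_{p-1,a+1}(y_p^{(m-a)},\mathbf y)$ lies in $\cK(\cV)$. This accounts for the terms $a=0$ and $a=m$ of \eqref{eq:rec}, and in particular for the case $m=1$. For $0<a<m$, the rows in positions $p-1$ and $p$ of $\Theta_a$ are equal, so $\Theta_as_{p-1}=\Theta_a$.

Suppose that $\cV=\cV_{n,k}$. If $m\geq3$, no $C_v$ with $v\in\cV$ occurs in $\Theta_{p,m}(\mathbf y)$, by Lemma~\ref{lem:rows}(b), and there is nothing to prove. If $m=2$, the only remaining term is $\Theta_1(1+s_p)$, which lies in $\cK(\cV)$ by Lemma~\ref{lem:transfer}.

Suppose that $\cV=\Sym_n\setminus\{e\}$, and let $0<a<m$. By Lemma~\ref{lem:kl}(b), $C_e$ does not occur in $\Theta_a$, so all coefficients of $\Theta_a$ are nonnegative. By Lemma~\ref{lem:kl}(c), $\Sigma$ is one of the basis elements $C_x$. Hence all coefficients of $\Theta_a\Sigma$ are nonnegative as well.
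\end{proof}

\subsection{Partial elimination}

If an end column is cleared only within $k$ adjacent rows at a corner, the order of positivity does not drop.

\begin{lemma}\label{lem:corner}
Let $A$ be a $k$-positive $n\times n$ matrix with $n\geq2$, and let $1\leq j\leq\min(k,n)$. For $p=1,\ldots,j-1$ in turn, subtract $a_{pn}/a_{p+1,n}$ times row $p+1$ from row $p$, and call the result $A'$. Then $a'_{pn}=0$ for $p<j$, and the first $n-1$ columns of $A'$ form a $k$-positive matrix.
\end{lemma}

\begin{proof}
The first assertion is clear. Consider a solid minor of $A'$ of order at most $k$, with rows $[p,q]$ and columns $J\subseteq[1,n-1]$. If $q\geq j$, the operations on these rows involve only rows in $[p,q]$, so the minor equals the corresponding minor of $A$. If $q<j$, perform the operations on rows $p,\ldots,q$ inside $A([p,q+1]\mid J\cup\{n\})$ and expand along the last column. This gives
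\[
 \det A([p,q+1]\mid J\cup\{n\})=a_{q+1,n}\det A'([p,q]\mid J).
\]
The minor on the left has order $q-p+2\leq j\leq k$, so it is positive. Lemma~\ref{lem:dense}(a) completes the proof.
\end{proof}

\subsection{Proofs of the main theorems}

It remains to assemble the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Put $v_2=426153$ and $v_k=321\oplus v_{k-1}$ for $k\geq3$. Then $v_k\in\Sym_{3k}$, $\is(v_k)=k$ and $\ds(v_k)=3$. Lemma~\ref{lem:six} with $x=2/3$ gives a $2$-nonnegative matrix on which $\Imm_{v_2}$ equals $-1/27$. By Lemma~\ref{lem:dense}(b), $\Imm_{v_2}$ is negative on some $2$-positive matrix. By Lemma~\ref{lem:lift} and induction, $\Imm_{v_k}$ is negative on some $k$-positive matrix for every $k\geq2$. This proves the theorem for $n=3k$.

To pass from $n$ to $n+1$, let $v\in\Sym_n$ and $A$ be as in the theorem. Put $v^+=(n+1,v(1),\ldots,v(n))$, so that $\is(v^+)=k$. Let $A^+$ be the $k$-nonnegative matrix obtained from $A$ by repeating its first row and its last column. Since $\omega_{n+1}v^+=1\oplus\omega_nv$, formula \eqref{eq:def} and Lemma~\ref{lem:kl}(c) give
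\[
 \Imm_{v^+}(A^+)=a^+_{1,n+1}\Imm_v\bigl(A^+([2,n+1]\mid[1,n])\bigr)=a_{1n}\Imm_v(A)<0.
\]
Another application of Lemma~\ref{lem:dense}(b) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:true}]
Let $A$ be $k$-positive. By Lemma~\ref{lem:dense}(c), it suffices to show $\Imm_v(A)\geq0$, and any case already proved may be applied to $k$-nonnegative matrices. If $k=1$ or $n=1$, then $v=w_0$ and $\Imm_v(A)$ is a product of entries. So assume $k,n\geq2$.

\smallskip
(a) and (b). We use induction on $k$, for all $n$ at once. Let $\cV=\cV_{n,k}$ in case (a) and $\cV=\Sym_n\setminus\{e\}$ in case (b). We must show that $\theta(A)\in\cK(\cV)$. Scaling rows and columns by positive numbers multiplies $\theta(A)$ by a positive number, so we may assume that the first row and column consist of ones. Then $A=L_n(1\oplus X)L_n^\tr$, and $X$ is $(k-1)$-positive by Lemma~\ref{lem:endpoint}(a).

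Apply Lemma~\ref{lem:sweep} to $Y=(1\oplus X)L_n^\tr$. This reduces the claim to the matrices $(1\oplus X)(I\mid[1,n])\,L_n^\tr$, where $I$ is a weakly increasing sequence of length $n$ starting with $1$. Apply Lemma~\ref{lem:sweep} again to their transposes. It remains to show that
\[
 \Theta=\theta\bigl((1\oplus X)(I\mid J)\bigr)\in\cK(\cV)
\]
for any two such sequences $I$ and $J$.

If $1$ has different multiplicities in $I$ and $J$, every permutation has weight zero, and $\Theta=0$. Otherwise let $m\geq1$ be the common multiplicity. Then $(1\oplus X)(I\mid J)=E_m\oplus Z$, where $Z$ has order $n-m$ and arises from $X$ by deleting and repeating rows and columns. Thus $Z$ is $(k-1)$-nonnegative. By \eqref{eq:block}, we need $\Imm_u(Z)\geq0$ whenever $m<n$ and $\omega_m\oplus u\in\cV$.

In case (a), we have $\is(\omega_m\oplus u)=\is(u)+1$, so $u\in\cV_{n-m,k-1}$, and the induction hypothesis applies. In case (b), $Z$ is $(n-2)$-nonnegative. If $m=1$, then $u\in\Sym_{n-1}\setminus\{e\}$, and the induction hypothesis applies again. If $m\geq2$, then $Z$ has order at most $n-2$ and is totally nonnegative, so $\Imm_u(Z)\geq0$ by \cite{rs2}.

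\smallskip
(c) We fix $k$ and use induction on $n$. Put $i=v(1)$ and $j=v^{-1}(n)$. We begin with a dichotomy that goes back to Gasharov \cite{gas}: either $v(p)\geq i$ for all $p\leq j$, or $v(q)<i$ for all $q>j$. Indeed, if both statements fail, there are $1<p<j<q$ such that $v(1),v(p),v(j),v(q)$ form the pattern $2143$.

The second alternative for $v$ is the first alternative for $w_0v^{-1}w_0$. That permutation also avoids $1324$ and $2143$ and has the same value of $\is$, and $A^\ast$ is $k$-positive. By Lemma~\ref{lem:kl}(d), we may therefore assume the first alternative. Since $v$ avoids $1324$, it gives
\[
 v(1)<v(2)<\cdots<v(j)=n,
\]
and in particular $j\leq k$.

Let $A'$ be as in Lemma~\ref{lem:corner}. By Lemmas~\ref{lem:rows}(a) and~\ref{lem:kl}(f),
\[
 \Imm_v(A)=\Imm_v(A')=\sum_{u\geq v}(-1)^{\ell(u)-\ell(v)}\wt_{A'}(u).
\]
Every $u\geq v$ has $u^{-1}(n)\leq j$, so only permutations with $u(j)=n$ contribute. Deleting the letter $n$ is an isomorphism of Bruhat orders from $\{u:u(j)=n\}$ onto $\Sym_{n-1}$, and it lowers all lengths by $n-j$. The image $v'$ of $v$ avoids $1324$ and $2143$ and has $\is(v')\leq k$. Using Lemma~\ref{lem:kl}(f) for $v'$, we obtain
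\[
 \Imm_v(A)=a_{jn}\Imm_{v'}(B),
\]
where $B$ is $A'$ without row $j$ and column $n$. The matrix $B$ is $k$-positive by Lemma~\ref{lem:corner}, so the right side is positive by induction.

\smallskip
(d) We change the entries outside $\Gamma(v)$, which do not affect $\Imm_v(A)$, so as to make $A$ totally positive. The method is the usual one of making corner entries large; compare \cite{fj}. Let $P$ be the set of cells $(i,j)$ such that $v(p)>j$ for all $p\leq i$, and let $Q$ consist of the other cells outside $\Gamma(v)$. A solid square meets $P$ if and only if its upper left cell lies in $P$. A solid square that misses $P$ either has its lower right cell in $Q$, or lies inside $\Gamma(v)$. In the last case its side is at most $k$, so its minor is positive.

Visit the cells of $Q$ in lexicographic order. At a cell $c$, consider the solid minors that miss $P$ and have $c$ as lower right cell. Each is an affine function of the entry at $c$. Its slope is $1$ or a smaller solid minor already known to be positive. So a large entry at $c$ makes all these minors positive, and the minors treated earlier do not contain $c$.

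Next visit the cells of $P$ in reverse lexicographic order, and argue in the same way with all solid minors having $c$ as upper left cell. At the end every solid minor is positive, so the matrix is totally positive by Lemma~\ref{lem:dense}(a). Hence $\Imm_v(A)\geq0$ by \cite{rs2}.
\end{proof}

\end{document}
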